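\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\N{\mathbb{N}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand\labelenumi{(\roman{enumi})}

\title{Quadratic equations in the Grigorchuk group:\\ a short proof of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lysenok, Miasnikov and Ushakov that solvability of
quadratic equations in the Grigorchuk group is decidable. We also give a short independent proof
of their theorem that the commutator width of this group is finite.
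\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} for a group asks for an algorithm that recognizes which equations
have a solution in it. The first case to consider after the word and conjugacy problems is that of
\emph{quadratic} equations, where each variable has two occurrences. Such equations can be cut and
pasted like surfaces, and in free groups they admit a much easier treatment \cite{CE} than arbitrary
equations \cite{Makanin}.

For the Grigorchuk group $\Ga$ \cite{Grigorchuk}, the conjugacy problem was solved by Leonov
\cite{Leonov} and Rozhkov \cite{Rozhkov}, and a polynomial time algorithm was found in \cite{LMU10}.
Lysenok, Miasnikov and Ushakov then settled the whole quadratic case, orientable or not.
Our purpose is to simplify the proof of their result.

\begin{theorem}[\cite{LMU}] \label{thm:main}
Solvability of a quadratic equation in the Grigorchuk group $\Ga$ is algorithmically decidable.
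\end{theorem}

The proof in \cite{LMU}, the only one we know of, descends the binary tree one level at a time.
At each level the equation is split in two and returned to standard form. This requires a
case-by-case computation of the new standard form, and constraints on the variables have to be carried
along the automorphisms used. A length estimate from \cite{LMU10} then shows that the coefficients
eventually become short.

Two observations make this machinery unnecessary. First, a coefficient has finite order, so on a deep
enough level the sections of \emph{all its powers} have length at most one. We split the equation
just once, on that level, and a single substitution removes the coefficients. There is no recursion,
and the only contraction we need is the obvious halving of word length. Second, the values of a
constrained commutator, square or conjugate of a generator form one of finitely many subsets of
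$\Ga$, which we call blocks. Computing with these subsets instead of automorphisms, we handle
the split system by three group identities, with no reference to its genus or orientability.

Several ideas come from earlier work. From \cite{LMU} we take the splitting of equations with
constraints modulo the branching subgroup (a device going back to \cite{Rozhkov}), the joining of
equations, and the final ordering and finiteness argument. The three identities are the usual moves
in the classification of surfaces. The substitution is the classical one for conjugacy in wreath
products; see \cite{BBSZ}, where the relevant sections of powers form the ``orbit-signalizer''.
No statement of \cite{LMU} or \cite{LMU10} is used. We quote only textbook facts about $\Ga$,
the standard form of a quadratic equation, and Dickson's lemma.

The second result of \cite{LMU} also has a short proof, which needs no theory of equations.

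\begin{theorem}[\cite{LMU}] \label{thm:width}
The commutator width of $\Ga$ is finite: for some $N$, products of $N$ commutators exhaust $[\Ga,\Ga]$.
\end{theorem}

Bartholdi, Groth and Lysenok \cite{BGL} refined the method of \cite{LMU} and showed, with the help of
a computer, that the width is exactly $2$; see \cite{Groth} for other self-similar groups.
Our argument does not give this value.

\section{The Grigorchuk group} \label{se:group}

The rooted binary tree has vertex set $\{0,1\}^*$ and levels $\Om_n=\{0,1\}^n$. Automorphisms act on
the right, and $[x,y]=x^{-1}y^{-1}xy$. The \emph{section} of an automorphism $g$ at a vertex $v$ is
the automorphism $g_v$ defined by $(vw)^g=v^g\,w^{g_v}$. An automorphism is determined by its action
on $\Om_n$ together with its sections on that level, and
\begin{equation} \label{eq:sections}
  (gh)_v=g_v\,h_{v^g}, \qquad (g^{-1})_{v^g}=(g_v)^{-1}.
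\end{equation}

The group $\Ga$ has generators $a,b,c,d$. The first exchanges the vertices $0$ and $1$ and has
trivial sections there. The others fix these vertices and satisfy
\[
  (b_0,b_1)=(a,c),\qquad (c_0,c_1)=(a,d),\qquad (d_0,d_1)=(1,b).
\]
Thus sections of elements of $\Ga$ lie in $\Ga$ and can be computed by \eqref{eq:sections}.
We write $|g|$ for the word length of $g$ and put
\[
  S=\{1,a,b,c,d\}.
\]
The following facts can be found in \cite[Chapter VIII]{Harpe}.

\begin{proposition} \label{pr:facts}
\leavevmode
\begin{enumerate}
\item We have $a^2=b^2=c^2=d^2=bcd=1$, and the word problem in $\Ga$ is decidable.
\item The order of every element of $\Ga$ is a power of $2$.
\item The normal closure $K$ of $(ab)^2$ has finite index in $\Ga$. It contains every automorphism
that fixes $0$ and $1$ and whose sections at both vertices lie in $K$.
\end{enumerate}
\end{proposition}

Let $H\le K$ be a normal subgroup of finite index in $\Ga$. Denote by $H_n\simeq H^{\Om_n}$ the group
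of all tree automorphisms that fix $\Om_n$ pointwise and whose sections on $\Om_n$ lie in $H$.

\begin{lemma} \label{le:cosets}
The group $H_n$ is a normal subgroup of finite index in $\Ga$, and a transversal can be computed
from $n$. For $g\in\Ga$, all elements of $H_ng$ act on $\Om_n$ as $g$ does, and
$x\mapsto(x_v)_{v\in\Om_n}$ is a bijection from $H_ng$ onto $\prod_{v\in\Om_n}Hg_v$.
\end{lemma}

\begin{proof}
Proposition \ref{pr:facts}(iii) and induction give $H_n\le K_n\le K$. Hence $H_n$ is the kernel of the
computable homomorphism from $\Ga$ to the finite group $(\Ga/H)\wr\Sym(\Om_n)$ that records the action
on $\Om_n$ and the sections modulo $H$. Finally, $(hg)_v=h_vg_v$ for $h\in H_n$ and $v\in\Om_n$.
\end{proof}

\begin{lemma} \label{le:contraction}
If $g\in\Ga$ and $|g|\le 2^n$, then $g_v\in S$ for all $v\in\Om_n$.
\end{lemma}

\begin{proof}
A product of two elements of $S$ either lies in $S$ or has $a$ as one of its factors. In both cases its
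sections on $\Om_1$ lie in $S$. So the sections on $\Om_1$ of a product of $2^n$ elements of $S$ are
products of $2^{n-1}$ elements of $S$, and induction applies.
\end{proof}

\section{Quadratic equations} \label{se:quadratic}

\subsection{The standard form}
An \emph{equation} in $\Ga$ has the form $W=1$, where $W$ is a word in variables, their inverses and
elements of $\Ga$, called \emph{coefficients}. It is \emph{quadratic} if each of its variables $x$
occurs twice, counting both $x$ and $x^{-1}$. We use the classical reduction to standard form, which is
valid over any group (see \cite{CE}, or \cite[Section 2]{BGL} for an explicit procedure).

\begin{proposition} \label{pr:standard}
From a quadratic equation one can compute a quadratic equation
\begin{equation} \label{eq:standard}
  R\cdot z_1^{-1}g_1z_1\cdots z_m^{-1}g_mz_m=1 \qquad (m\ge0)
\end{equation}
that is solvable if and only if the given one is. Here the $g_j$ are coefficients, the $z_j$ are
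variables, and $R$ is $[x_1,y_1]\cdots[x_h,y_h]$ or $x_1^2\cdots x_h^2$ for some $h\ge0$.
\end{proposition}

The usual statement omits one of the $z_j$. This does not affect solvability, as one sees by
conjugating the equation. All we need to know about $R$ is that it has no coefficients.

\subsection{Block systems}
A \emph{block} is a subset of $\Ga$ of one of the forms
\[
  \{[x,y]\mid x\in p,\ y\in q\},\qquad \{x^2\mid x\in p\},\qquad \{x^{-1}sx\mid x\in p\},
\]
where $p,q$ are cosets of $K$ and $s\in S$. There are finitely many blocks; we list them as
$B_1,\dots,B_r$.

\begin{lemma} \label{le:blocks}
Every block $B$ lies in a single coset of $K$. The sets $B^{-1}$ and $g^{-1}Bg$, for $g\in\Ga$, are
blocks, and the latter depends only on $B$ and $Kg$.
\end{lemma}

\begin{proof}
The first claim holds because $K$ is normal. For inverses, use $[x,y]^{-1}=[y,x]$,
$(x^2)^{-1}=(x^{-1})^2$ and $S^{-1}=S$. Conjugation by $g$ replaces $p,q$ with $g^{-1}pg$, $g^{-1}qg$
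in the first two forms, and $p$ with $pg$ in the third.
\end{proof}

\begin{definition}
A \emph{block system} is a finite system of equations without coefficients in which every variable has
a prescribed \emph{range} and is of one of two kinds:
\begin{itemize}
\item a \emph{paired variable} occurs twice in the system, and its range is a coset of $K$;
\item a \emph{block variable} occurs once in the system, and its range is a block.
\end{itemize}
A solution must give each variable a value in its range.
\end{definition}

All values of a word $U$ in these variables lie in one coset of $K$, which we call the
\emph{coset of $U$}. We may replace a variable by its inverse if we invert its range as well, and we
do so without comment. There are finitely many cosets and blocks, so all operations on them used
below are given by finite tables.

\section{Splitting an equation} \label{se:splitting}

\begin{proposition} \label{pr:splitting}
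From a quadratic equation in $\Ga$ one can compute finitely many block systems such that the equation
is solvable if and only if at least one of the systems is.
\end{proposition}

\begin{proof}
We may assume that the equation $W=1$ has the form \eqref{eq:standard}. Each $g_j$ has finitely many
distinct powers, and we can list them by Proposition \ref{pr:facts}. So Lemma \ref{le:contraction}
lets us compute $n$ such that
\begin{equation} \label{eq:powers}
  (g_j^{\,\ell})_w\in S\qquad\text{for all $j$, all $\ell\ge0$ and all $w\in\Om_n$.}
\end{equation}

Restrict each variable $x$ of $W$ to a coset $K_n\bar x$, where $\bar x\in\Ga$. There are finitely
many ways to do this, and we treat each separately. The choice determines the action of every subword
of $W$ on $\Om_n$. If $W$ acts nontrivially, there is no solution and we discard the choice.
Otherwise $W=1$ is equivalent to the system
\[
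  W_v=1\qquad(v\in\Om_n).
\]
Expand the left-hand sides by \eqref{eq:sections} and regard the sections $x_w$, $w\in\Om_n$, as the
new variables. By Lemma \ref{le:cosets} they range independently over the cosets $K\bar x_w$.

Every prefix of $W$ permutes $\Om_n$, so every factor of $W$ contributes each of its $2^n$ sections
to the system exactly once. Hence, if $x$ is a variable of $R$, each $x_w$ occurs twice. A factor
$z^{-1}gz$, where $z=z_j$ and $g=g_j$, contributes the subwords
\begin{equation} \label{eq:pieces}
  z_u^{-1}\,g_u\,z_{u^g}\qquad(u\in\Om_n).
\end{equation}
Such subwords contain all the coefficients of the system and all occurrences of the variables~$z_u$.

Consider a cycle of $g$ on $\Om_n$, with vertices $w_i=w^{g^i}$ for $0\le i<\ell$, and make the
invertible change of variables
\[
  y_i=(g^i)_w\,z_{w_i}\qquad(0\le i<\ell).
\]
Each $y_i$ again ranges over a coset of $K$. Since $(g^{i+1})_w=(g^i)_w\,g_{w_i}$, the $\ell$ subwords
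\eqref{eq:pieces} belonging to this cycle become
\begin{equation} \label{eq:cycle}
  y_0^{-1}y_1,\quad \dots,\quad y_{\ell-2}^{-1}\,y_{\ell-1},\quad y_{\ell-1}^{-1}\,s\,y_0,
\end{equation}
where $s=(g^\ell)_w$ lies in $S$ by \eqref{eq:powers}. (If $\ell=1$, only the last word is present.)
Each $y_i$ occurs twice in \eqref{eq:cycle} and nowhere else.

Now replace this occurrence of $s$ by a new variable $t$ whose range is the block
$\{k^{-1}sk\mid k\in K\}$. Solvability is unchanged. Indeed, an old solution extends by $t=s$.
Conversely, a new solution with $t=k^{-1}sk$ gives an old one when every $y_i$ is replaced by $ky_i$,
which lies in the same coset of $K$.

Doing this for every cycle of every $g_j$ removes all coefficients and leaves a block system.
\end{proof}

\section{Deciding solvability} \label{se:deciding}

By Proposition \ref{pr:splitting}, Theorem \ref{thm:main} follows from the next statement.

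\begin{proposition} \label{pr:deciding}
Solvability of block systems is decidable.
\end{proposition}

\begin{proof}
\emph{Step} 1: \emph{separating the equations.}
If the coset of some left-hand side is not $K$, there is no solution. So assume that all equations hold
modulo $K$. If a variable $x$ occurs in two different equations, rewrite one of them as $x=U$, delete
it, and substitute $U$ for $x$ in the other, without cancelling. The coset of $U$ is the range of $x$,
so the restriction on $x$ is satisfied automatically. We obtain a block system with one equation fewer,
which still holds modulo $K$ and is solvable if and only if the old one is. When no such $x$ remains,
the equations have disjoint sets of variables and can be tested separately. Thus we may assume that
the system is a single equation $W=1$.

\smallskip
\emph{Step} 2: \emph{removing the paired variables.}
The following identities hold in every group:
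\begin{align*}
  tU &= U\cdot\underline{U^{-1}tU}, \tag{A}\\
  xUx &= \underline{(xU)^2}\cdot U^{-1}, \tag{B}\\
  x^{-1}Uy^{-1}VxTy &= T\cdot\underline{[VxT,\ y(VU)^{-1}]}\cdot VU. \tag{C}
\end{align*}
Suppose that one of the left-hand sides is a subword of $W$, where $t$ is a block variable, $x,y$ are
paired variables, and $U,V,T$ are possibly empty words. The displayed variables ($t$, or $x$, or
$x$ and $y$) then have no further occurrences in $W$. Fix values of all other variables, and let the
displayed ones run over their ranges. The underlined factor runs over exactly one whole block. In (A)
this is Lemma \ref{le:blocks}. In (B) the element $xU$ runs over a coset of $K$, and in (C) the
elements $VxT$ and $y(VU)^{-1}$ run independently over two cosets.

This block depends on $U,V,T$ only through their cosets, so it \emph{does not depend on the values
we fixed}. We may therefore replace the subword by the right-hand side, with a new block variable in
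place of the underlined factor. The result is again a block system, and the set of values of $W$ is
unchanged. The same is true when we cancel a subword $x^{-1}x$.

Use (A) to move all block variables to the right end of $W$. If some paired variable occurs twice with
the same sign, apply (B). Otherwise take a paired variable whose occurrences are closest together. If
they are adjacent, cancel them. If not, any variable between them has its other occurrence outside,
by minimality; so two variables alternate and (C) applies. In every case the number of paired variables
drops. Repeating this, we reach a product $W=t_1\cdots t_k$ of block variables.

\smallskip
\emph{Step} 3: \emph{ordering the blocks.}
Let $B_{i_1},\dots,B_{i_k}$ be the ranges of $t_1,\dots,t_k$. If $i_j>i_{j+1}$, apply (A) with $t=t_j$
and $U=t_{j+1}$. The sequence $(i_1,\dots,i_k)$ keeps its length and decreases lexicographically, so
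after finitely many moves it is non-decreasing. We have now computed $(n_1,\dots,n_r)\in\N^r$, where
$\N=\{0,1,\dots\}$, such that the set of values of $W$ is the product of subsets
$B_1^{n_1}\cdots B_r^{n_r}$.

\smallskip
\emph{Step} 4: \emph{a finite test.}
It remains to decide membership in the set
\[
  P=\{(n_1,\dots,n_r)\in\N^r\mid 1\in B_1^{n_1}\cdots B_r^{n_r}\},
\]
which does not depend on the input. Pick an element in each block, and let $e\ge1$ be a common multiple
of their orders. Then $1\in B_i^e$ for all $i$, whence $P+e\N^r\subseteq P$. Dickson's lemma
\cite{Dickson} states that every subset of $\N^r$ has finitely many minimal elements in the
coordinatewise order. Partition $P$ according to residues modulo $e$, and let $F$ be the finite set
consisting of the minimal elements of all the parts. Then
\[
  P=F+e\N^r,
\]
and membership in a set of this form is decidable.
\end{proof}

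\begin{remark}
The set $F$ is a fixed finite table built into the algorithm. As with the corresponding table in
\cite{LMU}, we prove that it exists and do not list its elements.
\end{remark}

\section{Finiteness of the commutator width} \label{se:width}

This section depends only on Section \ref{se:group}. We write a given element as a product of three
commutators in a finite quotient, and then correct the error at all vertices of one level
simultaneously. The first step uses a well-known lemma (see \cite[Chapter 1]{DDMS}).

\begin{lemma} \label{le:nilpotent}
If $G=\langle a_1,\dots,a_m\rangle$ is nilpotent, then every $g\in[G,G]$ has the form
$[x_1,a_1]\cdots[x_m,a_m]$ with $x_i\in G$.
\end{lemma}

\begin{proof}
We use induction on the class $k$, the abelian case being trivial. The last nontrivial term $\gamma_k$
of the lower central series is central, so the commutator map $\gamma_{k-1}\times G\to\gamma_k$ is a
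homomorphism in each argument. Hence every element of $\gamma_k$ has the form $\prod_i[y_i,a_i]$ with
$y_i\in\gamma_{k-1}$. The inductive hypothesis for $G/\gamma_k$ now gives
$g=\prod_i[x_i,a_i]\prod_i[y_i,a_i]=\prod_i[y_ix_i,a_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Put $H=[K,K]$. This subgroup is normal in $\Ga$, and it has finite index because $K$ is a finitely
generated torsion group. Choose $\rho$ so that every coset of $H$ in $\Ga$ has an element of length at
most $\rho$. Choose $M$ so that each of the finitely many elements of $H$ of length at most $6\rho+7$
is a product of $M$ commutators of elements of $K$.

Let $g\in[\Ga,\Ga]$, and take $n$ with $|g|\le2^n$. The quotient $\Ga/H_n$ is a finite $2$-group, hence
nilpotent, and it is generated by the images of $a,b,c$. By Lemma \ref{le:nilpotent},
\[
  g=[x,a][y,b][z,c]\,h\qquad\text{for some } x,y,z\in\Ga \text{ and } h\in H_n.
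\]
Only the cosets of $x,y,z$ modulo $H_n$ matter here. By Lemma \ref{le:cosets} we may therefore choose
$x,y,z$ so that all their sections on $\Om_n$ have length at most $\rho$. The sections of $a,b,c,g$ on
$\Om_n$ have length at most $1$ by Lemma \ref{le:contraction}. So \eqref{eq:sections} gives
$|h_v|\le6\rho+7$ for every $v\in\Om_n$, and each $h_v$ is a product of $M$ commutators in $K$.
Working coordinatewise in $K_n\simeq K^{\Om_n}$, we see that $h$ is a product of $M$ commutators in
$K_n\le\Ga$. Thus $N=M+3$ suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL}
L.~Bartholdi, T.~Groth and I.~Lysenok,
\emph{Commutator width in the first Grigorchuk group},
Groups Geom. Dyn. \textbf{16} (2022), 493--522; arXiv:1710.05706.

\bibitem{BBSZ}
I.~V. Bondarenko, N.~V. Bondarenko, S.~N. Sidki and F.~R. Zapata,
\emph{On the conjugacy problem for finite-state automorphisms of regular rooted trees},
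Groups Geom. Dyn. \textbf{7} (2013), 323--355; arXiv:1011.2227.

\bibitem{CE}
L.~P. Comerford and C.~C. Edmunds,
\emph{Quadratic equations over free groups and free products},
J. Algebra \textbf{68} (1981), 276--297.

\bibitem{Dickson}
L.~E. Dickson,
\emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors},
Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Grigorchuk}
R.~I. Grigorchuk,
\emph{On Burnside's problem on periodic groups},
Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no.~1, 53--54.

\bibitem{Groth}
T.~Groth,
\emph{Equations in self-similar groups}, doctoral thesis, Universit\"at G\"ottingen, 2018.

\bibitem{Harpe}
P.~de la Harpe,
\emph{Topics in geometric group theory}, University of Chicago Press, 2000.

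\bibitem{Leonov}
Yu.~G. Leonov,
\emph{The conjugacy problem in a class of $2$-groups},
Mat. Zametki \textbf{64} (1998), 573--583.

\bibitem{LMU10}
I.~Lysenok, A.~Myasnikov and A.~Ushakov,
\emph{The conjugacy problem in the Grigorchuk group is polynomial time decidable},
Groups Geom. Dyn. \textbf{4} (2010), 813--833.

\bibitem{LMU}
I.~Lysenok, A.~Miasnikov and A.~Ushakov,
\emph{Quadratic equations in the Grigorchuk group},
Groups Geom. Dyn. \textbf{10} (2016), 201--239; arXiv:1304.5579.

\bibitem{Makanin}
G.~S. Makanin,
\emph{Equations in a free group},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1199--1273.

\bibitem{Rozhkov}
A.~V. Rozhkov,
\emph{The conjugacy problem in an automorphism group of an infinite tree},
Mat. Zametki \textbf{64} (1998), 592--597.

\end{thebibliography}

\end{document}
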